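\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Mean curvature flow]{The collapse of isoparametric submanifolds under mean curvature flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Terng proved that the mean curvature flow carries a compact isoparametric submanifold of Euclidean space to a focal submanifold in finite time, that all focal submanifolds arise in this way, and that distinct parallel initial data on one sphere have distinct limits. They also showed that the singularity is generically of type I. We derive these statements, with an explicit type I bound in every case, from one application of the Cauchy--Schwarz inequality. The proof uses neither invariant polynomials nor a local analysis near the focal set.
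\end{abstract}

\maketitle

\section{Introduction}

A family of immersions $f(t,\cdot):M\to\R^N$ is a {\it mean curvature flow} (MCF) if its velocity $\p f/\p t$ is its mean curvature vector $H$, the trace of the second fundamental form $\II$. A compact submanifold is the initial value of a unique such flow, defined on a maximal interval $[0,T)$ (cf.\ \cite{S}). The singularity at time $T<\infty$ has {\it type I} if $\|\II(t)\|_\infty^2(T-t)$ is bounded.

We call a submanifold $M$ of a Euclidean space or a sphere {\it isoparametric} if it has flat normal bundle and the shape operator of each parallel normal field has constant eigenvalues. Throughout, $M$ is compact and connected, of dimension $n\geq1$. It is {\it full} if no hyperplane contains it. A parallel normal field $\xi$ on $M\subset\R^N$ determines the {\it parallel set} $\{p+\xi(p)\mid p\in M\}$. This is either an isoparametric submanifold of dimension $n$, or a submanifold of smaller dimension, called a {\it focal submanifold}.

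The purpose of this paper is to give a short proof of the main theorem of Liu and Terng \cite{LT}, in the following form (cf.\ Theorems \ref{thm:conv} and \ref{thm:focal}, and Proposition \ref{prop:typeI}).

\begin{thm}\label{thm:main}
Let $M^n$ be a compact isoparametric submanifold of $\R^N$. Then:
\begin{enumerate}
\item The MCF of $M$ has finite maximal time $T$, and it converges to a focal submanifold as $t\to T$.
\item The singularity has type I. In fact, if $r$ is the radius of a sphere containing $M$, then
\[ \|\II(t)\|_\infty^2\,(T-t)\leq \frac n2\, r^2\,\|\II(0)\|_\infty^2, \qquad 0\leq t<T. \]
\item For each focal submanifold $F$ of $M$, some isoparametric submanifold parallel to $M$ converges to $F$ under the MCF.
\item If $M'\neq M$ is an isoparametric submanifold parallel to $M$, and one sphere contains both, then the flows of $M$ and $M'$ converge to different focal submanifolds.
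\end{enumerate}
\end{thm}

In \cite{LT}, part (2) is obtained when the collapsing fibers are spheres, and part (4) is stated for full submanifolds. The spherical theorem of \cite{LT} also follows from our argument, together with a bound for the collapsing time.

\begin{thm}\label{thm:sphere}
Let $M^n$ be a compact isoparametric submanifold of the unit sphere $S^{N-1}$, and let $a$ be the length of its mean curvature vector in $S^{N-1}$.
\begin{enumerate}
\item If $a=0$, the MCF of $M$ in $S^{N-1}$ is stationary.
\item If $a>0$, it converges to a focal submanifold at a time not exceeding $\frac1{2n}\log(1+n^2/a^2)$. The limit has positive dimension if $M$ is full.
\end{enumerate}
\end{thm}

Liu and Terng reduce the MCF to an equation $x'=H(x)$ on a Weyl chamber $C$. The difficulty is that $H$ is singular along $\p C$. They take generators of the invariant polynomials of the Weyl group as coordinates, in which $H$ becomes polynomial. This gives (1) and, with the help of a minimal leaf and scaling, also (3). They obtain (2) from l'H\^opital's rule at a single wall. Voit and Woerner \cite{VW} likewise use symmetric polynomials to start the reversed equation on $\p C$ for the types $A$, $B$ and $D$. Koike \cite{K} treats equifocal submanifolds, where he writes $H$ as the gradient of a convex function and examines it near the walls. Alexandrino and Radeschi \cite{AR} prove convergence and the type I property, with no restriction on the fibers, for a much wider class of foliations. Their proof rests on estimates for shape operators in tubes around the singular leaves.

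Both \cite{LT} and \cite{AR} first find the limit and then estimate the curvature near it. We proceed in the opposite order. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:idea}
\li dH(v),v\ri\geq\frac1n\li H,v\ri^2, \qquad\text{and hence}\qquad \|H\|^2\leq\frac{n}{2(T-t)}
\end{equation}
along every solution. Now $\|H\|$ is the speed of the solution, which proves (1). It also bounds, up to a constant, the reciprocal of the distance to each wall. This proves (2), and it keeps backward solutions uniformly away from $\p C$, which leads to (3). The strata of $\p C$ never have to be distinguished.

The ingredients have the following origins. The reduction to $x'=H(x)$, parts (a) and (c) of Theorem \ref{thm:key}, and the deduction of (4) from them are due to \cite{LT}. Existence for all negative times was shown in \cite{LTb}. All of these are proved again below. The first inequality in \eqref{eqn:idea} is a standard property of logarithmic barriers \cite{NN}, called $(0,n)$-convexity in \cite{EKS}. Its integration along a gradient flow is also known (cf.\ \cite[Section 3.3]{CCG}), and parallels Huisken's use of $\p_tH\geq\Delta H+H^3/n$ for convex hypersurfaces \cite{Hu}. Extending a contracting flow to the closure of its domain is a familiar step in the theory of monotone operators \cite{B}; see \cite{D} for a related stochastic equation on a Weyl chamber. Our contribution is the observation that these tools, joined by the elementary bound in Lemma \ref{lem:H}(b), give the whole of Theorem \ref{thm:main}.

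Section \ref{sec:prelim} recalls the structure theory and derives the flow equation. We prove Theorem \ref{thm:main} in section \ref{sec:euclid} and Theorem \ref{thm:sphere} in section \ref{sec:sphere}.

\section{Preliminaries}\label{sec:prelim}

Let $M^n\subset\R^N$ be a compact isoparametric submanifold. Besides uniqueness for the MCF, we quote only the two facts (A) and (B) below, from Terng's structure theory (\cite{T}; see also \cite[Chapter 6]{PT}). Neither concerns the flow. They are usually stated for full $M$. The general case follows because $M$ is full in its affine span, and the remaining normal directions only translate the parallel sets.

\subsection{Curvature normals}
The first fact is:
\begin{enumerate}
\item[(A)] {\it $M$ lies on a round sphere, and its normal bundle has trivial holonomy. There are an orthogonal splitting $TM=E_1\oplus\cdots\oplus E_g$ and parallel normal fields $\vn_1,\dots,\vn_g$ such that the shape operator of any normal vector $\xi$ equals $\li\xi,\vn_i\ri\,\Id$ on $E_i$.}
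\end{enumerate}
The $\vn_i$ are the {\it curvature normals}. Let $m_i\geq1$ be the rank of $E_i$, so that $\sum m_i=n$.

Choose any sphere containing $M$. Theorem \ref{thm:main} is invariant under translations and parabolic rescaling, so we assume that this is the unit sphere about the origin. Fix $x_0\in M$, and let $V\subset\R^N$ be the normal space at $x_0$. Then $x_0\in V$. For $v\in V$, let
\[ f_v:M\to\R^N \]
be the parallel normal field with $f_v(x_0)=v$. It depends linearly on $v$ and has constant length $\|v\|$. We identify $\vn_i$ with $\vn_i(x_0)\in V$ and set
\[ \ell_i(v)=-\li v,\vn_i\ri . \]
By (A) and the Weingarten equation,
\begin{equation}\label{eqn:df}
df_v=\ell_i(v)\,\Id \quad\text{on } E_i.
\end{equation}
The position vector of $M$ is a parallel normal field. Hence $f_{x_0}$ is the inclusion map, and
\begin{equation}\label{eqn:x0}
\|x_0\|=1,\qquad \ell_i(x_0)=1\quad\text{for all } i.
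\end{equation}

\subsection{Parallel submanifolds and the Weyl chamber}
Since $f_v(p)=p+f_{v-x_0}(p)$, the parallel sets of $M$ are the images $M_v=f_v(M)$, $v\in V$. The {\it Weyl chamber} is the open convex cone
\[ C=\{x\in V\mid \ell_i(x)>0 \text{ for all } i\}. \]
The second fact is:
\begin{enumerate}
\item[(B)] {\it Each parallel set equals $M_x$ for exactly one $x\in\overline C$. If $x\in C$, then $f_x$ is a diffeomorphism onto an isoparametric submanifold. If $x\in\p C$, then $f_x$ is a fibration onto a focal submanifold.}
\end{enumerate}
The first assertion expresses that $M_v\cap V$ is the Weyl group orbit of $v$, and that each orbit has exactly one point in $\overline C$.

\subsection{The flow equation}\label{sec:ode}
Let $x\in C$. By \eqref{eqn:df}, the immersion $f_x$ has the same tangent and normal spaces as $M$, and $df_v=\frac{\ell_i(v)}{\ell_i(x)}\,df_x$ on $E_i$. So its curvature normals are $\vn_i/\ell_i(x)$. Therefore its mean curvature vector field is $f_{H(x)}$, and its second fundamental form has constant norm $\|\II_x\|$, where
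\begin{equation}\label{eqn:H}
H(x)=\sum_{i=1}^g\frac{m_i\vn_i}{\ell_i(x)},\qquad
\|\II_x\|^2=\sum_{i=1}^g\frac{m_i\|\vn_i\|^2}{\ell_i(x)^2}.
\end{equation}
As $\p_tf_{x(t)}=f_{x'(t)}$, the family $f_{x(t)}$ is an MCF exactly when
\begin{equation}\label{eqn:ode}
x'(t)=H(x(t)),\qquad x(t)\in C.
\end{equation}
By uniqueness, it is then the MCF of $M_{x(0)}$.

Suppose that $x(t)\to z\in\p C$ as $t\to T<\infty$. Then $f_{x(t)}\to f_z$ smoothly, by linearity. Since $f_z$ is not an immersion, $T$ is the maximal time of the MCF, and the limit is the focal submanifold $M_z$. It thus remains to study \eqref{eqn:ode}.

\section{Mean curvature flows for isoparametric submanifolds in Euclidean spaces}\label{sec:euclid}

We need three properties of the vector field $H$.

\begin{lem}\label{lem:H}
For $x\in C$ and $v\in V$,
\begin{enumerate}
\item[(a)] $\li H(x),x\ri=-n$,
\item[(b)] $1/\ell_i(x)\leq\|H(x)\|$ for all $i$,
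\item[(c)] $\li dH_x(v),v\ri\geq\frac1n\li H(x),v\ri^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:H},
\[ \li H(x),v\ri=-\sum_i m_i\frac{\ell_i(v)}{\ell_i(x)}. \]
Taking $v=x$ gives (a). Taking $v=x_0$ and using \eqref{eqn:x0} gives $\sum_i m_i/\ell_i(x)\leq\|H(x)\|$. All terms are positive, so (b) follows. Finally, differentiate with respect to $x$ in the direction $v$, and apply the Cauchy--Schwarz inequality with $\sum m_i=n$:
\[ \li dH_x(v),v\ri=\sum_i m_i\frac{\ell_i(v)^2}{\ell_i(x)^2}
\geq\frac1n\Big(\sum_i m_i\frac{\ell_i(v)}{\ell_i(x)}\Big)^2=\frac1n\li H(x),v\ri^2. \qedhere \]
\end{proof}

Integrating these relations gives the estimates on which the rest of the paper depends.

\begin{thm}\label{thm:key}
Let $x$ and $y$ be maximal solutions of \eqref{eqn:ode} that are defined at time $s$. Then they are defined at every time $t<s$, and
\begin{enumerate}
\item[(a)] $\|x(s)\|^2=\|x(t)\|^2-2n(s-t)$,
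\item[(b)] $\|H(x(t))\|^2\leq \dfrac{n}{2(s-t)}$,
\item[(c)] $\|x(t)-y(t)\|\leq\|x(s)-y(s)\|$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $h(t)=\|H(x(t))\|^2$. It is positive by Lemma \ref{lem:H}(a). Lemma \ref{lem:H}(c) with $v=H(x(t))$ gives
\begin{equation}\label{eqn:riccati}
h'=2\li dH(H),H\ri\geq\frac2n\,h^2 .
\end{equation}
So $h$ is increasing. Set $K=\|H(x(s))\|$. At times $t\leq s$ we have $\|x'(t)\|\leq K$, and $\ell_i(x(t))\geq1/K$ by Lemma \ref{lem:H}(b). Hence, on any bounded time interval ending at $s$, the solution stays in a compact subset of $C$. It is therefore defined for all $t<s$, and so is $y$.

Part (a) holds because $(\|x\|^2)'=2\li H(x),x\ri=-2n$. By \eqref{eqn:riccati} we have $(1/h)'\leq-2/n$, so
\[ \frac1{h(t)}\geq\frac1{h(s)}+\frac2n(s-t)\geq\frac2n(s-t), \]
which is (b). For (c), put $w=x-y$. Since $C$ is convex, Lemma \ref{lem:H}(c) gives
\[ \tfrac12(\|w\|^2)'=\li H(x)-H(y),w\ri=\int_0^1\li dH_{y+uw}(w),w\ri\,du\geq0. \qedhere \]
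\end{proof}

\begin{thm}\label{thm:conv}
The MCF of $M$ converges in finite time to a focal submanifold. If a parallel isoparametric submanifold $M'$ lies on a common sphere with $M$ and has the same limit, then $M'=M$.
\end{thm}

\begin{proof}
Let $x$ solve \eqref{eqn:ode} with $x(0)=x_0$, and let $T\leq\infty$ be its maximal time. Letting $s\to T$ in Theorem \ref{thm:key}(b), first for $t=0$ and then for any $t\in[0,T)$, we obtain
\begin{equation}\label{eqn:speed}
T\leq\frac{n}{2\|H(x_0)\|^2},\qquad \|x'(t)\|^2=\|H(x(t))\|^2\leq\frac{n}{2(T-t)}.
\end{equation}
Thus $T$ is finite and $\|x'\|$ is integrable on $[0,T)$. So $x(t)$ has a limit $z\in\overline C$ as $t\to T$. If $z$ were in $C$, the solution would continue past $T$. Hence $z\in\p C$, and the MCF converges to $M_z$ by section \ref{sec:ode}.

For the second statement, we take the common sphere as the unit sphere of section \ref{sec:prelim}. Then $M'=M_{y(0)}$ for a solution $y$ of \eqref{eqn:ode} with $\|y(0)\|=1$. By the same argument, $y$ tends to a point of $\p C$ at its maximal time $T'$, and this point is $z$ by (B). Theorem \ref{thm:key}(a) gives $1-2nT=\|z\|^2=1-2nT'$, so $T=T'$. Letting $s\to T$ in Theorem \ref{thm:key}(c), we get $x(0)=y(0)$.
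\end{proof}

\begin{thm}\label{thm:focal}
Given a focal submanifold $F$ and a number $T>0$, there is an isoparametric submanifold parallel to $M$ whose MCF converges to $F$ at time $T$.
\end{thm}

\begin{proof}
By (B), $F=M_z$ with $z\in\p C$. For $j\geq1$, let $y_j$ be the solution of \eqref{eqn:ode} with $y_j(T)=z+x_0/j\in C$. By Theorem \ref{thm:key}, it is defined on $[0,T]$, and $\|y_j-y_k\|\leq|1/j-1/k|$ there. So the $y_j$ converge uniformly to a continuous curve $y:[0,T]\to\overline C$ with $y(T)=z$.

Lemma \ref{lem:H}(b) and Theorem \ref{thm:key}(b) give
\[ \ell_i(y_j(t))\geq\sqrt{2(T-t)/n}\qquad\text{for all } i,\ j \text{ and } 0\leq t<T. \]
Hence, for each $s\in[0,T)$, the curves $y_j|_{[0,s]}$ and their limit lie in one compact subset of $C$. On this set $H$ is uniformly continuous, so we may let $j\to\infty$ in
\[ y_j(s)=y_j(0)+\int_0^sH(y_j(t))\,dt . \]
Thus $y$ solves \eqref{eqn:ode} on $[0,T)$, and the MCF of $M_{y(0)}$ converges to $M_z$ at time $T$.
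\end{proof}

It remains to bound the rate of the collapse.

\begin{prop}\label{prop:typeI}
The MCF of $M\subset S^{N-1}$ in $\R^N$ satisfies
\[ \|\II(t)\|_\infty^2\,(T-t)\leq\frac n2\,\|\II(0)\|_\infty^2,\qquad 0\leq t<T. \]
\end{prop}

\begin{proof}
By \eqref{eqn:H}, Lemma \ref{lem:H}(b) and \eqref{eqn:x0}, every $x\in C$ satisfies
\[ \|\II_x\|^2\leq\|H(x)\|^2\sum_i m_i\|\vn_i\|^2=\|H(x)\|^2\,\|\II_{x_0}\|^2 . \]
Now apply \eqref{eqn:speed}.
\end{proof}

Scaling back to a sphere of radius $r$ gives the constant in part (2). This completes the proof of Theorem \ref{thm:main}.

\section{Mean curvature flows for isoparametric submanifolds in spheres}\label{sec:sphere}

Let $M$ be a compact isoparametric submanifold of $S^{N-1}$. Its position vector is a parallel normal field in $\R^N$ with shape operator $-\Id$. So $M$ is isoparametric in $\R^N$ as well, and we keep the notation above. For a unit vector $y\in C$, the mean curvature vector of $M_y$ in the sphere, at the point $y$, is the component of $H(y)$ orthogonal to $y$. By Lemma \ref{lem:H}(a) this is $H(y)+ny$. As in section \ref{sec:ode}, the spherical MCF is therefore $f_{y(\tau)}$, where
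\begin{equation}\label{eqn:odeS}
y'=H(y)+ny,\qquad \|y\|=1,\qquad y(0)=x_0 .
\end{equation}
The same decomposition gives $\|H(x_0)\|^2=n^2+a^2$.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
If $a=0$, the constant curve $x_0$ solves \eqref{eqn:odeS}. Suppose that $a>0$, and let $x$, $T$ and $z$ be as in the proof of Theorem \ref{thm:conv}. By Theorem \ref{thm:key}(a) and \eqref{eqn:speed},
\[ \|z\|^2=1-2nT\geq\frac{a^2}{n^2+a^2}>0 . \]
Set $T_S=-\frac1n\log\|z\|$, so that $T_S\leq\frac1{2n}\log(1+n^2/a^2)$, and define
\[ y(\tau)=e^{n\tau}\,x\Big(\frac{1-e^{-2n\tau}}{2n}\Big),\qquad 0\leq\tau<T_S . \]
Then $\|y\|=1$ by Theorem \ref{thm:key}(a). Since $H$ is homogeneous of degree $-1$, we have $y'=ny+e^{-n\tau}H(x)=ny+H(y)$. So $y$ solves \eqref{eqn:odeS}. As $\tau\to T_S$, it tends to $q=z/\|z\|\in\p C$, and the spherical MCF converges to the focal submanifold $M_q$.

If $M_q$ is a point, then $f_q$ is a constant unit normal field of $M$. In that case $\li p,q\ri$ is constant for $p\in M$, so $M$ is not full.
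\end{proof}

\end{document}
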